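\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Np}{{\mathbb N}^*}
\newcommand{\Ni}{\bar{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\re}{{\rm e}}
\newcommand{\cvd}{\;\xrightarrow[n\rightarrow\infty]{\textbf{(d)}}\;}

\title[Fat GW trees and rare events]{Fat geometric Galton-Watson trees and the law of rare events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Condition a Galton-Watson tree with geometric offspring distribution to have exactly $a_n$ individuals in generation $n$. Abraham, Bouaziz and Delmas showed that, depending on the growth of $a_n$, it converges locally to the Kesten tree, to a tree with a Poissonian backbone, or to a tree whose root has infinite degree, and that these limits form a continuous family. We give a short proof, in which one convergence argument covers all the cases. Below any fixed level, the conditioned tree is built from a word with a binomial number of independent letters. The three regimes correspond to the three possible limits of this number: zero, Poisson or infinite.
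\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ be a Galton-Watson (GW) tree, that is, the genealogical tree of a population whose members have independent numbers of children with a common distribution $p$. Write $\mu$ for the mean of $p$ and $Z_n$ for the size of generation $n$. When $\mu\le 1$, conditioning on $\{Z_n>0\}$ and letting $n$ grow produces a tree with a single infinite spine, as shown by Kesten \cite{kesten}. Conditioning on a large number of vertices or of leaves leads either to a tree of the same kind or to a tree with a vertex of infinite degree, see \cite{ad-spine,ad-cond,janson}.

New limits appear for the tree $\tau_n$ distributed as $\tau$ given $\{Z_n=a_n\}$, where $(a_n,n\ge1)$ is a sequence of positive integers. Abraham, Bouaziz and Delmas \cite{abd} found all of them for the geometric distribution:
\begin{equation}\label{eq:p}
p(0)=1-\eta,\qquad p(k)=\eta q(1-q)^{k-1}\quad\text{for }k\ge1,
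\end{equation}
whose mean is $\mu=\eta/q$. The relevant scale is $c_n=n^2$ if $\mu=1$, and $c_n=\max(\mu,1/\mu)^n$ otherwise. The limits form a family $(\tau^\theta,\theta\in[0,+\infty])$, whose definition is recalled in Sections \ref{sec:poisson} and \ref{sec:cond}. Each of them is an infinite backbone carrying finite GW trees.
\begin{itemize}
\item \textbf{Kesten regime} ($\theta=0$). The backbone is a half-line.
\item \textbf{Poisson regime} ($0<\theta<+\infty$). The backbone gains a Poisson number of branches at each generation.
\item \textbf{Condensation regime} ($\theta=+\infty$). The backbone is an inhomogeneous GW tree whose root has infinitely many children.
\end{itemize}
Our aim is a simpler proof of their theorem.

\begin{theo}[\cite{abd}]\label{theo:main}
Let $\eta\in(0,1]$ and $q\in(0,1)$. If $\lim_{n\to\infty}a_n/c_n=\theta\in[0,+\infty]$, then $\tau_n$ converges locally in distribution to $\tau^\theta$. Moreover, the distribution of $\tau^\theta$ is a continuous function of $\theta\in[0,+\infty]$.
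\end{theo}

The idea is to list the $a_n$ individuals of generation $n$ from left to right, and to record the level of the last common ancestor of each pair of neighbours. These $a_n-1$ levels are independent and identically distributed, and the probability that one of them is less than $h$ is equivalent to $\lambda_h/c_n$ for some $\lambda_h>0$. Only the levels less than $h$ affect the first $h$ generations. Their number is binomial, so it converges to a Poisson variable with mean $\theta\lambda_h$, read as $0$ if $\theta=0$ and as $+\infty$ if $\theta=+\infty$.

\begin{rem}
The proof in \cite{abd} starts from a formula for the distribution of the process started from $k$ individuals, and studies it in each regime. Condensation requires a second expansion, with two remainder terms to be bounded, and the continuity at $\theta=+\infty$ requires a further asymptotic computation. None of these steps is needed here. The only asymptotic computation is the limit \eqref{eq:rare}, which is also the only place where the argument depends on the value of $\mu$. We take nothing from \cite{abd} but the definitions.
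\end{rem}

The coding by ancestors of neighbours is known as the coalescent point process. It was introduced for birth and death processes by Popovic \cite{popovic} and Aldous and Popovic \cite{ap}. The independence of its terms for the distribution \eqref{eq:p} is proved by Lambert and Popovic \cite{lp}; we prove it again in Lemma \ref{lem:exact}, since we also need the parts of the tree that die out. The tree it codes is the reduced tree of \cite{fss}. The separation of infinite lines of descent from finite subtrees, used in Section \ref{sec:cond}, is classical, see \cite[Section I.12]{an}. Our contribution is to show that Theorem \ref{theo:main} follows from this coding.

Abraham and Delmas \cite{ad-exp} extended the first two regimes to super-critical distributions with finite mean, by means of strong ratio theorems; for geometric condensation they refer to \cite{abd}. Our argument is specific to the geometric case. The first two regimes for the Brownian tree, together with a decomposition of that tree along leaves sampled at a given level, are due to Abraham, Delmas and He \cite{adh}, after work of Overbeck \cite{overbeck} on the population size. The strategy of reading a local limit from an exact description of the conditioned tree is used in \cite{ad-coupling} for other conditionings of L\'evy trees.

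Section \ref{sec:not} fixes the notation. Section \ref{sec:gw} describes $\tau_n$ and passes to the limit for all $\theta$ at once. It then remains to recognize the limit as $\tau^\theta$, which is done in Section \ref{sec:poisson} for finite $\theta$ and in Section \ref{sec:cond} for $\theta=+\infty$. Theorem \ref{theo:main} is the union of Propositions \ref{prop:finite} and \ref{prop:infinite}.

\section{Notations}\label{sec:not}

We write $\N=\{0,1,\ldots\}$, $\Np=\N\setminus\{0\}$, and $\Ni=\N\cup\{+\infty\}$ with its usual compact topology.

\subsection{Discrete trees}
Trees are rooted and ordered, and labelled as in \cite{neveu}. Let $\cu$ be the set of finite sequences of positive integers. A tree $\bt$ is a subset of $\cu$ which contains the root $\emptyset$, is stable under taking prefixes, and in which the children of a vertex $u$ are the $ui$ with $1\le i\le k_u(\bt)$, for some $k_u(\bt)\in\Ni$. After inserting or deleting vertices, we relabel the tree so as to respect the order of siblings.

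The level $|u|$ of $u$ is its length, and $z_h(\bt)$ is the number of vertices at level $h$. The tree $r_h(\bt)$ consists of the vertices of level at most $h$. The tree $r_{h,k}(\bt)$ is obtained from $r_h(\bt)$ by deleting the children of the root after the $k$-th one, with their descendants.

\subsection{Local convergence}
Set $k_u(\bt)=-1$ for $u\notin\bt$. Local convergence of trees means convergence of $k_u$ in $\{-1\}\cup\Ni$ for every $u\in\cu$. The set of trees is compact and metrizable for this product topology. Random trees $T_n$ converge in distribution to $T$ if and only if $r_h(T_n)$ converges in distribution to $r_h(T)$ for every $h\in\Np$.

\subsection{Geometric offspring distribution}
From now on $p$ is given by \eqref{eq:p}, with $\eta\in(0,1]$ and $q\in(0,1)$. We set:
\[
\gamma=\frac1{1-q},\qquad \kappa=\frac{1-\eta}{1-q},\qquad \fc=\min(1,\kappa),\qquad \fm=\min(\mu,1/\mu).
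\]
The lack of memory of $p$ reads:
\begin{equation}\label{eq:memory}
p(k)=p(s)\,\gamma^{-(k-s)}\qquad\text{for }k\ge s\ge1.
\end{equation}

The generating function $f(x)=1-\eta+\eta q\gamma x/(\gamma-x)$ of $p$ has fixed points $1$ and $\kappa$, so $\tau$ is finite with probability $\fc$. The generating function of $Z_n$ is the $n$-th iterate $f_n$, whose classical computation we recall. As $\gamma-\fc=\gamma\max(q,\eta)$, we have $f(x)-\fc=\fm(\gamma-\fc)(x-\fc)/(\gamma-x)$. With $\varphi(x)=(\gamma-\fc)/(x-\fc)$, this becomes $\varphi\circ f=(\varphi-1)/\fm$. Hence $\varphi\circ f_n=(\varphi-\sigma_n)/\fm^n$, where $\sigma_n=1+\fm+\cdots+\fm^{n-1}$. So $f_n$ is a homography with pole:
\begin{equation}\label{eq:gamma}
\gamma_n=\varphi^{-1}(\sigma_n)=\fc+\frac{\gamma-\fc}{\sigma_n}\cdot
\end{equation}
The sequence $(\gamma_n,n\in\Np)$ decreases from $\gamma_1=\gamma$, and $f(\gamma_{n+1})=\gamma_n$. Expanding $f_n$ in series gives a constant $C_n>0$ such that:
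\begin{equation}\label{eq:Zn}
\P(Z_n=a)=C_n\,\gamma_n^{-a}\qquad\text{for all }a\in\Np.
\end{equation}

Let $\pi_n$ be the probability distribution on $\{0,\ldots,n-1\}$ defined by:
\begin{equation}\label{eq:pi}
\pi_n(\{j,\ldots,n-1\})=\gamma_n/\gamma_{n-j}\qquad\text{for }0\le j<n.
\end{equation}
If $\mu=1$, then $\sigma_n=n$ and $\gamma_n\to1$. Otherwise $c_n=\fm^{-n}$, $\sigma_n\to1/(1-\fm)$ and $\gamma_n\to\max(1,\kappa)$, because $(\gamma-\fc)(1-\fm)=|\kappa-1|$. Therefore, for fixed $j\in\N$:
\begin{equation}\label{eq:rare}
c_n\,\pi_n(j)=\frac{\gamma_n}{\gamma_{n-j}\,\gamma_{n-j-1}}\;
\frac{(\gamma-\fc)\,c_n\,\fm^{n-j-1}}{\sigma_{n-j}\,\sigma_{n-j-1}}
\;\xrightarrow[n\to\infty]{}\;\zeta_j:=\zeta_0\,\fm^{-j},
\end{equation}
where:
\[
\zeta_0=\gamma-1\quad\text{if }\mu=1,\qquad
\zeta_0=\frac{|\kappa-1|\,(1-\fm)}{\fm\,\max(1,\kappa)}\quad\text{if }\mu\ne1.
\]
These positive numbers $\zeta_j$ are those of \cite{abd}. We set $\lambda_h=\zeta_0+\cdots+\zeta_{h-1}$, so that:
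\begin{equation}\label{eq:ratio}
\frac{\zeta_j}{\lambda_{j+1}}=\frac1{\sigma_{j+1}}=\frac{\gamma_{j+1}-\fc}{\gamma-\fc}\cdot
\end{equation}

\section{The conditioned geometric GW tree}\label{sec:gw}

\subsection{Words and bushes}
Let $h\in\Np$ and let $w=w_1w_2\cdots$ be an empty, finite or infinite word on the alphabet $\{0,\ldots,h-1\}$. We build a tree $B_h(w)$ as follows. Start with a single path from the root to level $h$, and read the letters in order. On reading $j$, give the rightmost vertex of level $j$ a new last child, and extend this child by a single path up to level $h$. For instance, the root of $B_2(1011)$ has two children, which have two and three children respectively. We write $|w|$ for the length of $w$, and $w^{<j}$ for the word left after erasing the letters larger than or equal to $j$.

\begin{lem}\label{lem:words}
The map $B_h$ is a bijection from the finite words onto the finite trees whose leaves are all at level $h$. Furthermore, for every word $w$:
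\begin{itemize}
\item[(i)] For $1\le j\le h$, we have $r_j(B_h(w))=B_j(w^{<j})$ and $z_j(B_h(w))=1+|w^{<j}|$.
\item[(ii)] For $0\le j<h$, cut $w$ into possibly empty blocks at the letters less than $j$. The number of children of the $m$-th vertex of level $j$ is one plus the number of letters $j$ in the $m$-th block.
\end{itemize}
\end{lem}

\begin{proof}
A finite tree whose leaves are all at level $h$ is rebuilt by adding the ancestral lines of its leaves from left to right. This gives the inverse map: $w_i$ is the level of the last common ancestor of the $i$-th and $(i+1)$-th leaves. For (i) and (ii), look at level $j$ during the construction. A letter less than $j$ creates there a new rightmost vertex, which has one child if $j<h$. The letter $j$ gives the rightmost vertex one more child. A larger letter changes nothing up to level $j+1$.
\end{proof}

A \emph{bush} is a finite, possibly empty, sequence $F=(\bt_1,\ldots,\bt_\ell)$ of finite trees. We set:
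\[
W(F)=\prod_{i=1}^{\ell}\frac{\P(\tau=\bt_i)}{\gamma},\qquad
\rho=\frac{\fc}{\gamma}=1-\max(q,\eta),\qquad Q(F)=(1-\rho)\,W(F).
\]
Then $Q$ is a probability distribution on the countable set of bushes. Under $Q$, there are $\ell$ trees with probability $(1-\rho)\rho^\ell$, and they are independent copies of $\tau^{0,0}$, the tree $\tau$ conditioned to be finite. (If $\eta=1$, then $\rho=0$, the bush is empty and $\tau^{0,0}$ is never needed.) For $m\in\N$, let $Q_m$ be $Q$ conditioned on all the trees of the bush having height less than $m$. These events increase to the whole set of bushes, so $Q_m$ converges to $Q$.

Given a tree $\bb$ and a family of bushes $\bF=(F_{u,i})$, we define the \emph{decorated tree} $D(\bb,\bF)$ as follows. For every $u\in\bb$ which is not a leaf and every integer $0\le i\le k_u(\bb)$, the roots of the trees of $F_{u,i}$ become, in order, additional children of $u$, placed just after its $i$-th child in $\bb$ (before the first one if $i=0$). We call $\bb$ the backbone.

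All the trees we consider will be expressed through the single map:
\[
\Phi_h(N,x,\bF)=r_h\Bigl(D\bigl(B_h(x_1\cdots x_N),\bF\bigr)\Bigr).
\]
Here $N\in\Ni$, $x$ is an infinite word on $\{0,\ldots,h-1\}$, which is used in full if $N=+\infty$, and $\bF=(F_{u,i};\,|u|<h,\,i\in\N)$. Letters and bushes carry the discrete topology, and triples $(N,x,\bF)$ the product topology.

\begin{lem}\label{lem:cont}
The map $\Phi_h$ is continuous at every $(N,x,\bF)$ such that $x$ contains infinitely many zeros.
\end{lem}

\begin{proof}
Let $k\in\Np$ and let $K$ be the position of the $k$-th zero of $x$. This letter creates the $(k+1)$-th child of the root of the backbone, so:
\[
r_{h,k}\bigl(\Phi_h(N,x,\bF)\bigr)=r_{h,k}\Bigl(D\bigl(B_h(x_1\cdots x_{\min(N,K-1)}),\bF\bigr)\Bigr).
\]
This tree is determined by $x_1,\ldots,x_K$, by $\min(N,K)$ and by finitely many bushes. It is thus constant on a neighbourhood of $(N,x,\bF)$. As $k$ is arbitrary, the lemma follows.
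\end{proof}

\subsection{The distribution of the conditioned tree}

\begin{lem}\label{lem:exact}
Let $n,a\in\Np$. Conditionally on $\{Z_n=a\}$, the tree $r_n(\tau)$ is distributed as $D(B_n(Y_1\cdots Y_{a-1}),\bF)$, where the letters $Y_i$ have distribution $\pi_n$, the bushes $F_{u,i}$ have distribution $Q_{n-|u|-1}$, and all of them are independent.
\end{lem}

\begin{proof}
A finite tree $\bt$ of height $n$ can be written in exactly one way as a backbone $\bb=B_n(w)$ decorated with bushes $F_{u,i}$ whose trees have height less than $n-|u|-1$: the backbone consists of the vertices of level $n$ and their ancestors. We have $|w|=z_n(\bt)-1$ and, by \eqref{eq:memory}:
\[
\P(r_n(\tau)=\bt)=\prod_{u\in\bt,\,|u|<n}p(k_u(\bt))
=\prod_{u\in\bb,\,|u|<n}\Bigl[\,p(k_u(\bb))\prod_{i=0}^{k_u(\bb)}W(F_{u,i})\Bigr].
\]
Hence, given the word, the bushes are independent with the stated distributions.

Now sum over the bushes. A backbone vertex of level $j$ with $s\ge1$ children contributes $p(s)M_j^{s+1}$, where $M_j\ge1$ is the total weight of the bushes allowed at that level. This contribution has the form $\alpha_j\beta_j^{s}$, so the probability of the word $w$ is:
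\[
\prod_{j=0}^{n-1}\alpha_j^{z_j(\bb)}\beta_j^{z_{j+1}(\bb)}=C\prod_{i=1}^{|w|}y(w_i),
\]
where the positive constants $C,y(0),\ldots,y(n-1)$ do not depend on $w$. The equality holds because $z_j(\bb)=1+\sum_i\mathbf 1_{\{w_i<j\}}$. Thus, given $Z_n=a$, the $a-1$ letters are independent, with a common distribution $\pi$ which is proportional to $y$ and does not depend on $a$.

To identify $\pi$, let $1\le j<n$. All the letters are at least $j$ if and only if exactly one vertex of $\tau$ at level $j$ has descendants at level $n$. By the branching property and \eqref{eq:Zn}:
\[
\pi(\{j,\ldots,n-1\})^{a-1}
=f_j'\bigl(\P(Z_{n-j}=0)\bigr)\,\frac{\P(Z_{n-j}=a)}{\P(Z_n=a)}
=C'\Bigl(\frac{\gamma_n}{\gamma_{n-j}}\Bigr)^{a},
\]
where $C'$ does not depend on $a$. Dividing the case $a=2$ by the case $a=1$ gives $\pi=\pi_n$.
\end{proof}

\subsection{Passage to the limit}
For $h\in\Np$ and $\theta\in[0,+\infty]$, we set:
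\[
T^\theta_h=\Phi_h(N^\theta,X,\bF),
\]
where the following random variables are all independent:
\begin{itemize}
\item $N^\theta$ is Poisson with mean $\theta\lambda_h$, with $N^0=0$ and $N^\infty=+\infty$;
\item the letters of $X=X_1X_2\cdots$ satisfy $\P(X_i=j)=\zeta_j/\lambda_h$ for $0\le j<h$;
\item the bushes $F_{u,i}$ have distribution $Q$.
\end{itemize}

\begin{lem}\label{lem:limit}
Let $h\in\Np$. If $\lim_{n\to\infty}a_n/c_n=\theta\in[0,+\infty]$, then:
\[
r_h(\tau_n)\cvd T^\theta_h.
\]
Moreover, the distribution of $T_h^\theta$ is continuous in $\theta\in[0,+\infty]$.
\end{lem}

\begin{proof}
Let $n>h$ and $\varepsilon_n=\pi_n(\{0,\ldots,h-1\})$. By Lemma \ref{lem:words} (i), truncating the backbone of Lemma \ref{lem:exact} at level $h$ amounts to keeping the letters less than $h$. So $r_h(\tau_n)$ is distributed as $\Phi_h(N_n,X^n,\bF^n)$, where $N_n$ is binomial with parameters $(a_n-1,\varepsilon_n)$, each letter of $X^n$ equals $j<h$ with probability $\pi_n(j)/\varepsilon_n$, the bush $F^n_{u,i}$ has distribution $Q_{n-|u|-1}$, and all these variables are independent.

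By \eqref{eq:rare}, we have $\pi_n(j)/\varepsilon_n\to\zeta_j/\lambda_h$, $\varepsilon_n\to0$ and $(a_n-1)\varepsilon_n\to\theta\lambda_h$. Hence $N_n$ converges in distribution to $N^\theta$ in $\Ni$. For finite $\theta$ this is the Poisson approximation of the binomial distribution. For $\theta=+\infty$ it follows from Chebyshev's inequality, since the variance of $N_n$ is at most its mean. As $Q_m\to Q$, independence shows that $(N_n,X^n,\bF^n)$ converges in distribution to $(N^\theta,X,\bF)$. The word $X$ has a.s.\ infinitely many zeros, so Lemma \ref{lem:cont} and the continuous mapping theorem give the first claim. They also give the second one, because the distribution of $N^\theta$ on $\Ni$ is continuous in $\theta\in[0,+\infty]$.
\end{proof}

\section{The Kesten and Poisson regimes}\label{sec:poisson}

\subsection{The limiting trees}
Let $\theta\in[0,+\infty)$. The tree $\tau^\theta$ of \cite{abd} is built on a backbone $\bb^\theta$, whose vertices are called survivors there.
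\begin{itemize}
\item Given $r_j(\bb^\theta)$, with $z$ vertices at level $j$, draw a Poisson variable $\Delta$ with mean $\theta\zeta_j$. The numbers of children in $\bb^\theta$ of these $z$ vertices are chosen uniformly among the $\binom{z+\Delta-1}{\Delta}$ sequences of $z$ positive integers with sum $z+\Delta$.
\item Independently for each backbone vertex, if it has $s$ children in $\bb^\theta$, then it has $k\ge s$ children in $\tau^\theta$ with probability $\binom ks(1-\rho)^{s+1}\rho^{k-s}$. (For $\eta<1$, this is the offspring distribution of $\tau^{0,0}$, size-biased at order $s$.) The $s$ backbone children are placed uniformly among the $k$ children, and the others are the roots of independent copies of $\tau^{0,0}$.
\end{itemize}
For $\theta=0$ the backbone is a half-line, and $\tau^0$ is the Kesten tree.

\begin{lem}\label{lem:poisson}
For $\theta\in[0,+\infty)$ and $h\in\Np$, the tree $r_h(\tau^\theta)$ is distributed as $T^\theta_h$.
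\end{lem}

\begin{proof}
In the second rule, the $s+1$ gaps around the backbone children have sizes $\ell_0,\ldots,\ell_s$ with probability $\prod_{i=0}^s(1-\rho)\rho^{\ell_i}$. So $\tau^\theta$ is $\bb^\theta$ decorated with independent bushes of distribution $Q$.

Let $w$ be a word of length $\ell$ on $\{0,\ldots,h-1\}$ with $d_j$ letters $j$, and let $z_j=z_j(B_h(w))$. Then $z_0=1$, $z_{j+1}=z_j+d_j$ and $z_h=\ell+1$. The first rule gives, with $0^0=1$:
\begin{align*}
\P\bigl(r_h(\bb^\theta)=B_h(w)\bigr)
&=\prod_{j=0}^{h-1}\re^{-\theta\zeta_j}\frac{(\theta\zeta_j)^{d_j}}{d_j!}\;\frac{d_j!\,(z_j-1)!}{(z_{j+1}-1)!}\\
&=\re^{-\theta\lambda_h}\frac{(\theta\lambda_h)^\ell}{\ell!}\prod_{i=1}^{\ell}\frac{\zeta_{w_i}}{\lambda_h}
=\P(X_1\cdots X_{N^\theta}=w).\qedhere
\end{align*}
\end{proof}

\subsection{Convergence in the not so fat and fat cases}

\begin{prop}\label{prop:finite}
If $\lim_{n\to\infty}a_n/c_n=\theta\in[0,+\infty)$, then $\tau_n$ converges in distribution to $\tau^\theta$.
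\end{prop}

\begin{proof}
Apply Lemmas \ref{lem:limit} and \ref{lem:poisson} for every $h\in\Np$.
\end{proof}

\section{The condensation regime}\label{sec:cond}

\subsection{The limiting tree}
The tree $\tau^\infty$ of \cite{abd} is the inhomogeneous GW tree in which the root has infinitely many children and the vertices of level $j\ge1$ have offspring distribution:
\[
\tilde p_j(k)=\frac{\gamma_{j+1}^k}{\gamma_j}\,p(k),\qquad k\in\N.
\]
These weights add up to $1$ since $f(\gamma_{j+1})=\gamma_j$.

\begin{lem}\label{lem:cond}
For $h\in\Np$, the tree $r_h(\tau^\infty)$ is distributed as $T^\infty_h$.
\end{lem}

\begin{proof}
Let $S_j$ be distributed as the subtree of $\tau^\infty$ rooted at a vertex of level $j\ge1$. For a finite tree $\bt$, the factors $\gamma_i$ cancel between parents and children, so that:
\[
\P(S_j=\bt)=\P(\tau=\bt)/\gamma_j.
\]
In particular $S_j$ is infinite with probability $1-\fc/\gamma_j>0$. Let $\bb^\infty$ be the tree formed by the vertices of $\tau^\infty$ with infinitely many descendants.

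The children of the root of $\tau^\infty$ carry independent copies of $S_1$, and $\gamma_1=\gamma$. So infinitely many of these copies are infinite. The runs of finite copies preceding them are independent bushes with distribution $(1-\fc/\gamma)W=Q$, and are independent of the infinite copies.

Next, let $s\ge1$ and let $F_0,\ldots,F_s$ be bushes, made of the trees $\bt_1,\ldots,\bt_\ell$ in all. By \eqref{eq:memory}, the probability that the root of $S_j$ carries exactly $s$ infinite subtrees, with these bushes in the gaps, is:
\[
\tilde p_j(s+\ell)\Bigl(1-\frac{\fc}{\gamma_{j+1}}\Bigr)^{s}\prod_{i=1}^{\ell}\frac{\P(\tau=\bt_i)}{\gamma_{j+1}}
=\frac{p(s)}{\gamma_j}\,(\gamma_{j+1}-\fc)^s\prod_{i=0}^sW(F_i).
\]
Since $W=\gamma Q/(\gamma-\fc)$, Equation \eqref{eq:ratio} shows that, as a function of $(s,F_0,\ldots,F_s)$, this is proportional to $(\zeta_j/\lambda_{j+1})^s\prod_{i=0}^sQ(F_i)$. Given this event, the $s$ infinite subtrees are independent copies of $S_{j+1}$ conditioned to be infinite. By induction on the level, $\tau^\infty$ is therefore $\bb^\infty$ decorated with independent bushes of distribution $Q$, and $\bb^\infty$ is an inhomogeneous GW tree. Its root has infinite degree, and its offspring distribution at level $j\ge1$ is:
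\begin{equation}\label{eq:backbone}
\Bigl(1-\frac{\zeta_j}{\lambda_{j+1}}\Bigr)\Bigl(\frac{\zeta_j}{\lambda_{j+1}}\Bigr)^{s-1},\qquad s\in\Np.
\end{equation}

It remains to see that $B_h(X)$ has the same description up to level $h$. Its root has infinite degree, as $X$ has infinitely many zeros. For $1\le j<h$, the letters of $X^{<j+1}$ are independent and identically distributed, and equal $j$ with probability $\zeta_j/\lambda_{j+1}$. So the numbers of letters $j$ in the successive blocks are independent geometric variables on $\N$ with ratio $\zeta_j/\lambda_{j+1}$, and are independent of $X^{<j}$. By Lemma \ref{lem:words}, given $r_j(B_h(X))$, the vertices of level $j$ thus reproduce independently according to \eqref{eq:backbone}.
\end{proof}

\begin{rem}
This proof also gives the two-type description of $\tau^\infty$ found in \cite{abd}. The geometric parameter in \eqref{eq:backbone} is $\nu_j=1-1/\sigma_{j+1}$, that is, $j/(j+1)$ if $\mu=1$ and $\fm(1-\fm^j)/(1-\fm^{j+1})$ otherwise. In the arXiv version of \cite{abd} the latter formula is written with $\mu$, which should be read as $1/\mu$ in the super-critical case. This does not affect the definition of $\tau^\infty$.
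\end{rem}

\subsection{Convergence in the very fat case and continuity}

\begin{prop}\label{prop:infinite}
If $\lim_{n\to\infty}a_n/c_n=+\infty$, then $\tau_n$ converges in distribution to $\tau^\infty$. Moreover, the distribution of $\tau^\theta$ is continuous in $\theta\in[0,+\infty]$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:poisson} and \ref{lem:cond}, $r_h(\tau^\theta)$ is distributed as $T^\theta_h$ for all $h\in\Np$ and $\theta\in[0,+\infty]$. Both claims now follow from Lemma \ref{lem:limit}.
\end{proof}

This completes the proof of Theorem \ref{theo:main}.

\begin{rem}
The introduction of \cite{ad-exp} leaves open whether $\tau^\theta$ is stochastically non-decreasing in $\theta$. In the geometric case it is, for the inclusion of trees. Indeed, reading one more letter adds vertices to the decorated tree without changing any existing label, so $\Phi_h$ is non-decreasing in $N$. For $\theta\le\theta'$, a coupling with $N^\theta\le N^{\theta'}$ thus gives $T^\theta_h\subset T^{\theta'}_h$. Since the set of trees is compact and inclusion is a closed relation, a subsequential limit as $h\to\infty$ gives a coupling with $\tau^\theta\subset\tau^{\theta'}$.
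\end{rem}

\end{document}
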